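\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\left(\frac{k}{2\pi}\right)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gcal}{\mathcal G}
\newcommand{\qcal}{\mathcal Q}
\newcommand{\bcal}{\mathcal B}
\newcommand{\lcal}{\mathcal L}
\newcommand{\half}{\tfrac12}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{defin}[theo]{{\sc Definition}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Pointwise Weyl law from one Gaussian beam]{The pointwise Weyl law for
partial Bergman kernels from one Gaussian beam}
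\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two-term pointwise Weyl law of Zelditch and Zhou
for the spectral projections of a Toeplitz Hamiltonian onto windows of width
$1/k$. The only analytic result quoted is the Kodaira--H\"ormander estimate for
$\dbar$. One Gaussian beam, constructed to leading order, determines the
smoothed spectral sums, and positivity then gives the sharp ones. The proof
applies at non-periodic points, and at periodic points whose linearized return
map has an eigenvalue off the unit circle. It also supplies a $k$-independent
phase that is missing from the original formula.
\end{abstract}

\maketitle

This article concerns the partial Bergman kernels of a positive Hermitian
holomorphic line bundle $(L,h)$ over a compact connected K\"ahler manifold
$(M,\omega)$ of complex dimension $m$. Our normalization is
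$\omega=i\pa\dbar\varphi$, where $\varphi=-\log|e|_h^2$ for a local holomorphic
frame $e$, and $L^2$ norms are taken with respect to $dV=\omega^m/m!$. Let
$\nabla$ be the Chern connection and let $\Pi=\Pi_k$ be the orthogonal
projection onto $H^0(M,L^k)$. A function $H\in C^\infty(M,\R)$ has a Hamilton
vector field $\xi$, given by $\iota_\xi\omega=dH$, a flow $g^t$, and a
self-adjoint quantization
\[
\hat H_k=\Pi\Big(\frac ik\nabla_\xi+H\Big)\Pi:\ H^0(M,L^k)\to H^0(M,L^k).
\]
Let $\{s_{k,j}\}$ be an orthonormal basis of eigensections, with eigenvalues
$\mu_{k,j}$. For $z\in M$ and $E=H(z)$ put
\begin{equation}\label{MU}
\mu_k^z=\sum_j|s_{k,j}(z)|^2_{h^k}\,\delta_{k(\mu_{k,j}-E)} .
\end{equation}
Then $\mu_k^z([a,b])$ is the density at $z$ of the partial Bergman kernel of the
spectral window $[E+\frac ak,E+\frac bk]$. The main theorem of Zelditch and Zhou
\cite[Theorem 0.7]{ZZ18} gives its asymptotics as $k\to\infty$. It is a
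K\"ahler counterpart of Safarov's pointwise Weyl law for the Laplacian
\cite{SV}.

The proofs we know of start from a microlocal description of the kernel of
$e^{itk\hat H_k}$. Borthwick, Paul and Uribe \cite{BPU98} obtained the
asymptotics of $\int f\,d\mu_k^z$, for $\hat f\in C_c^\infty(\R)$, from the
Hermite calculus of \cite{BG81}. Zelditch and Zhou combine the parametrix of
\cite{Z97} for the propagator with two copies of the Boutet de
Monvel--Sj\"ostrand parametrix and apply stationary phase with complex phase.
They pass to intervals by adapting the Tauberian theorem of \cite{PR85}. The
smoothed asymptotics were later derived by Ioos \cite{Io}, from the Toeplitz
theory of Ma and Marinescu, and by Charles and Le Floch \cite{CL}, from the
calculus of Lagrangian states.

Our purpose is to show that the Weyl law needs none of these theories, nor the
asymptotic expansion of the Bergman kernel. The measure \eqref{MU} is the
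spectral measure of a single vector, the coherent state at $z$. It suffices to
follow that vector in time, and only to leading order.

The ingredients are classical. Gaussian beams and wave packets are treated in
\cite{Ha80,Ra82}. The closest precedents for our use of them concern
Schr\"odinger operators: Paul and Uribe \cite{PU96} studied the spectral measure
of a coherent state, and Combescure, Ralston and Robert \cite{CRR99} replaced
Fourier integral operators by Gaussian beams in the trace formula. Squeezed
states on projective space are propagated in \cite{RU}. We make the beam
holomorphic as Tian does for peak sections \cite{Ti90}, and we use Tuynman's
integration by parts \cite{Tu87}. The last step uses band-limited majorants and
minorants in the manner of Beurling and Selberg \cite{Va85}. What this article
adds is a direct construction of the beam on a K\"ahler manifold, and the
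observation that its leading term is already accurate enough.

\subsection{Statement of results}

Fix $z$ with $dH(z)\ne0$ and write $z_t=g^tz$. If $z$ is periodic, let $T>0$ be
its minimal period. Choose complex linear isomorphisms
$\ell_t:T_{z_t}M\to\C^m$, smooth in $t\in\R$, which carry $\omega$ to
$\omega_0=i\sum dw_j\wedge d\bar w_j$. In the periodic case we take
$\ell_{t+T}=\ell_t$, which is possible because $U(m)$ is connected. Put
$\alpha=\ell_0\xi(z)\neq0$. The symplectic map $\ell_t\,Dg^t_z\,\ell_0^{-1}$ has
the form $w\mapsto P(t)w+Q(t)\bar w$, and we write
\begin{equation}\label{SAB}
S(t)=\begin{pmatrix}P&Q\\ \bar Q&\bar P\end{pmatrix},\qquad
\dot SS^{-1}=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix}.
\end{equation}
In the periodic case $S(t+T)=S(t)S(T)$, so $A$ and $B$ are $T$-periodic.

\begin{defin}\label{QDEF}
Suppose that $z$ is periodic. Let $e^{-i\theta}$ be the holonomy of $L$ around
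the orbit, let $P_n=P(nT)$, and set
\[
\gcal_n=(\det P_n)^{-1/2}\,(\alpha^*P_n^{-1}\alpha)^{-1/2},\qquad
\beta=\frac1{2i}\int_0^T\tr A(t)\,dt .
\]
The first square root is continued from $t=0$ along $t\mapsto\det P(t)$, and the
second is the principal one. Define
\begin{equation}\label{Q}
\qcal_k(s)=\frac1{2\pi}\sum_{n\in\Z}\gcal_n\,e^{-in(Ts+k\theta-\beta)} .
\end{equation}
If $z$ is not periodic, only the term $n=0$ is kept, here and in all sums over
$n$ below. Thus $\qcal_k=\gcal_0/2\pi$, with $\gcal_0=|\alpha|^{-1}$.
\end{defin}

Lemma \ref{LINEAR} shows that the square roots make sense and that $\beta$ is
real. We call a periodic point $z$ \emph{unstable} if $Dg^T_z$ has an eigenvalue
of modulus different from $1$.

\begin{prop}\label{DECAY}
If $z$ is unstable, then $|\gcal_n|\le Ce^{-c|n|}$ for some $C,c>0$. Hence
$\qcal_k$ is real analytic and is bounded uniformly in $k$.
\end{prop}

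The main result is the two-term Weyl law.

\begin{theo}\label{2TERM}
Assume that $dH(z)\neq0$, and that $z$ is either non-periodic, or periodic and
unstable. Then for all $a<b$,
\[
\mu_k^z([a,b])=\kk^{m-1/2}\Big(\int_a^b\qcal_k(s)\,ds\Big)(1+o(1)),
\qquad k\to\infty .
\]
\end{theo}

In \cite{ZZ18} a periodic point is assumed to be \emph{strongly hyperbolic}:
$Dg_z^T$ is symmetric and positive definite, and its eigenvalue $1$ has
multiplicity two. The proof there also takes $m\geq2$
\cite[Proposition 4.4]{ZZ18}. Such a point is unstable, so Theorem \ref{2TERM}
covers that case. It also covers arbitrary hyperbolic orbits, an extension
anticipated in \cite{ZZ18}. Our formula differs from the printed one by the
phase $\beta$, which translates the window by $\beta/T$, and by a factor $2\pi$
in the non-periodic case. Section \ref{COMPARE} shows that both corrections are
necessary, and discusses $m=1$.

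\subsection{Outline of the proof}

Replacing $H$ by $H-E$, we assume from now on that $E=0$. Put $K=k\hat H_k$ and
$U(t)=e^{itK}$. Our Fourier convention is $f(x)=\int\hat f(t)e^{itx}\,dt$. We
first prove a smoothed law, which needs no hypothesis on the orbit.

\begin{theo}\label{SMOOTH}
If $dH(z)\ne0$ and $\hat f\in C_c^\infty(\R)$, then
\[
\int f\,d\mu_k^z=\kk^{m-1/2}\Big(\sum_n\hat f(nT)\,\gcal_n\,
e^{-in(k\theta-\beta)}+O(k^{-1/2})\Big).
\]
\end{theo}

In particular the products $\gcal_ne^{in\beta}$ do not depend on the choice of
$\ell_t$. The papers cited above give the better relative remainder $O(k^{-1})$,
and indeed complete expansions. We do not reprove these, since Theorem
\ref{2TERM} uses only a remainder $o(1)$.

Let $u_0$ be the coherent state at $z$, scaled to have norm of order one. The
left side in Theorem \ref{SMOOTH} is
$(k/2\pi)^m\int\hat f(t)\la U(t)u_0,u_0\ra\,dt$. In Section \ref{BEAM} we write
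down a Gaussian $v_t$, centered at $z_t$, which approximates $U(t)u_0$ in $L^2$
up to $O(k^{-1/2})$. This alone is not enough, because the integral is itself of
size $k^{-1/2}$. However, Duhamel's formula expresses the error in
$\la U(t)u_0,u_0\ra$ as a pairing of the residual of the beam with the exact
solution, and in this pairing the exact solution can again be replaced by the
beam. The error is then $O(k^{-1})$ plus a term confined to times within about
$k^{-1/2}$ of a return. What remains is a Gaussian integral in one variable
(Section \ref{SMOOTHPF}). Proposition \ref{DECAY} follows from Cramer's rule
(Section \ref{DECAYPF}), and Theorem \ref{2TERM} from the positivity of
$\mu_k^z$ (Section \ref{2TERMPF}).

\section{Background}

\subsection{Symplectic linear algebra}

A real linear map $w\mapsto Pw+Q\bar w$ preserves $\omega_0$ exactly when its
matrix $S$, formed as in \eqref{SAB}, satisfies
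\begin{equation}\label{INV}
S^{-1}=\begin{pmatrix}P^*&-Q\tp\\-Q^*&P\tp\end{pmatrix};
\end{equation}
see \cite[Proposition 4.17]{F89}.

\begin{lem}\label{LINEAR}
Let $S$ be symplectic.
\begin{enumerate}
\item $P$ is invertible and $\|S\|\le2|\det P|$. The matrix $Z=\bar QP^{-1}$ is
symmetric and $\|Z\|<1$.
\item If $P\alpha+Q\bar\alpha=\alpha\neq0$, then
$\alpha\tp(\bar\alpha-Z\alpha)=\alpha^*P^{-1}\alpha$, and this number has
positive real part.
\item Along a smooth path $S(t)$ we have $A^*=-A$, $B\tp=B$, and
\begin{equation}\label{RICCATI}
\dot Z=\bar B-A\tp Z-ZA-ZBZ,\qquad \frac d{dt}\log\det P=\tr(A+BZ).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equation $S^{-1}S=I$ gives $P^*P=I+Q\tp\bar Q$ and $P\tp\bar Q=Q^*P$. By
the first identity, $\|Q\|\le\|P\|$ and all singular values of $P$ are at least
$1$. Hence $\|S\|\le2\|P\|\le2|\det P|$. The first identity also gives
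$I-Z^*Z=(PP^*)^{-1}>0$, and the second gives $Z=(P\tp)^{-1}Q^*=Z\tp$.

(2) Since $S^{-1}$ also fixes $\alpha$, we have
$P\tp\bar\alpha-Q^*\alpha=\bar\alpha$, that is,
$\bar\alpha-Z\alpha=(P\tp)^{-1}\bar\alpha$. Multiply by $\alpha\tp$. The real
part is positive because $\|Z\|<1$.

(3) The first two identities are the derivative of \eqref{INV} at the identity.
The others follow from $\dot P=(A+BZ)P$ and
$\frac d{dt}\bar Q=(\bar B+\bar AZ)P$.
\end{proof}

\subsection{Two properties of the Bergman projection}

The Kodaira--H\"ormander estimate states that, for all large $k$ and all smooth
sections $v$ of $L^k$,
\begin{equation}\label{HOR}
\|v-\Pi v\|\le Ck^{-1/2}\|\dbar v\|,
\end{equation}
with $C$ independent of $k$ and $v$; see \cite[Theorem 1.5.5]{MM07}.

Next, if $Y$ is a smooth vector field of type $(1,0)$ and $\dv$ is the
divergence with respect to $dV$, then
\begin{equation}\label{IBP}
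\Pi\big(\nabla_Yv+(\dv Y)v\big)=0 .
\end{equation}
Indeed, for $s\in H^0(M,L^k)$ we have $\nabla_{\bar Y}s=0$, and therefore
$\la\nabla_Yv+(\dv Y)v,s\ra=\int_M\dv\big(h^k(v,s)Y\big)\,dV=0$. It is enough
that $Y$ be defined near the support of $v$.

\subsection{Coordinates along the orbit}

Fix a time interval $I=[-t_0,t_0]$. All estimates below are uniform in $t\in I$
and in large $k$. We write $d(\cdot,\cdot)$ for the Riemannian distance. The
symbol $O_j$ denotes a smooth function of $(t,x)$, or a form with such
coefficients, which is independent of $k$ and is $O(d(x,z_t)^j)$.

\begin{lem}\label{COORD}
For small $\delta>0$ there are holomorphic coordinates $w=w_t$ and holomorphic
frames $e_t$ of $L$ on the balls $B(z_t,3\delta)$, smooth in $t\in I$, such that
\[
w_t(z_t)=0,\qquad dw_t|_{z_t}=\ell_t,\qquad
\varphi_t:=-\log|e_t|_h^2=|w|^2+O_3,
\]
and such that $t\mapsto e_t(z_t)$ is parallel along the orbit.
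\end{lem}

\begin{proof}
Fix a parallel unit section of $L$ along the orbit. For $t$ in a short interval,
use one chart and one frame $e$, and let $w_t$ be the affine function of the
chart with the required $1$-jet. By Taylor's formula,
$-\log|e|_h^2=2\Re q_t(w)+|w|^2+O_3$ with $q_t$ a holomorphic polynomial of
degree at most two. Take $e_t=\exp(q_t(w))\,e$, and choose the imaginary part of
$q_t(0)$ so that $e_t(z_t)$ is the given parallel section.

Two such choices of $w_t$ differ by $O_2$. The ratio of two choices of $e_t$ is
holomorphic, equals $1$ at $z_t$ and has modulus $1+O_3$, so it is $1+O_3$. The
local choices can therefore be patched by a partition of unity in $t$.
\end{proof}

The operator $\pa_t+\lcal_\xi$ is differentiation along the flow. It commutes
with the exterior derivative on $M$ and preserves each class $O_j$.
Differentiating $w_t\circ g^t=Pw_0+Q\bar w_0+O(|w_0|^2)$ in $t$ gives
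\begin{equation}\label{XW}
(\pa_t+\xi)w=Aw+B\bar w+O_2 .
\end{equation}

\subsection{Gaussian bounds}

Put $G_t(x)=k^{m/2}\exp(-ck\,d(x,z_t)^2)$. The constant $c>0$, here and in other
exponents, may decrease from one line to the next. With this convention,
$\|G_t\|=O(1)$ and $O_j\cdot G_t=O(k^{-j/2}G_t)$. Since $M$ is compact, a
function that is uniformly $O(e^{-ck})$ is also $O(k^{-1/2}G_t)$. Finally, for
$s$ between $0$ and $t$,
\begin{equation}\label{OVERLAP}
\int_MG_s\,G_{s-t}\,dV=O\big(e^{-ck\,d(z_t,z)^2}\big).
\end{equation}
To see this, use $d(x,p)^2+d(x,q)^2\ge\half d(x,p)^2+\frac14d(p,q)^2$, and note
that $d(z_t,z)\le C\,d(z_s,z_{s-t})$ because the maps $g^{t-s}$ are uniformly
Lipschitz.

\section{The Gaussian beam}\label{BEAM}

On time-dependent sections of $L^k$, including $k=1$, let
\[
D=\pa_t+\nabla_\xi-ikH .
\]
For a family of holomorphic sections, the equation $\pa_tu=iKu$ reads
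$\Pi Du=0$. For a section $F$ of $L$ we have $D(F^k)=kF^{k-1}DF$.

\subsection{The phase}

Let $Z(t)=\bar Q(t)P(t)^{-1}$, and define on $B(z_t,3\delta)$
\[
F_t=\exp\big(\half w\tp Zw\big)\,e_t,\qquad y=\bar w-Zw .
\]
The section $F_t$ is holomorphic. Since $\|Z\|<1$, we may shrink $\delta$ so
that $|F_t|_h\le\exp(-c\,d(\cdot,z_t)^2)$.

\begin{lem}\label{PHASE}
We have
\[
\nabla F_t=(-y\tp dw+O_2)\otimes F_t,\qquad
DF_t=\big(-\half y\tp By+O_3\big)F_t .
\]
\end{lem}

\begin{proof}
We have $\nabla e_t=\eta\otimes e_t$, where
$\eta=-\pa\varphi_t=-\bar w\tp dw+O_2$. This gives the first formula.

Write $De_t=\rho\,e_t$, so that $\rho=\dot e_t/e_t+\iota_\xi\eta-iH$. Then
$\rho(z_t)=0$, because $e_t(z_t)$ is parallel and $H(z_t)=0$. Moreover
$d(\dot e_t/e_t)=\dot\eta$ and $\iota_\xi d\eta=-i\,\iota_\xi\omega=-i\,dH$. By
Cartan's formula, \eqref{XW} and $A^*=-A$,
\begin{align*}
d\rho=(\pa_t+\lcal_\xi)\eta
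&=-(\bar A\bar w+\bar Bw)\tp dw-\bar w\tp(A\,dw+B\,d\bar w)+O_2\\
&=-w\tp\bar B\,dw-\bar w\tp B\,d\bar w+O_2 .
\end{align*}
Hence $\rho=-\half w\tp\bar Bw-\half\bar w\tp B\bar w+O_3$. On the other hand,
by \eqref{XW} and \eqref{RICCATI},
\begin{align*}
(\pa_t+\xi)\big(\half w\tp Zw\big)
&=\half w\tp\dot Zw+w\tp Z(Aw+B\bar w)+O_3\\
&=\half w\tp\bar Bw-\half w\tp ZBZw+w\tp ZB\bar w+O_3 .
\end{align*}
The sum of this expression and $\rho$ is $-\half y\tp By+O_3$.
\end{proof}

\subsection{The amplitude}

Let $\chi$ be a smooth function equal to $1$ on $[0,2\delta]$ and supported in
$[0,3\delta)$. We take $3\delta$ smaller than the injectivity radius. The beam
is
\begin{equation}\label{V}
v_t=\kk^{m/2}\sigma(t)\,\chi(d(\cdot,z_t))\,F_t^k,\qquad
\sigma(t)=(\det P(t))^{-1/2}\exp\Big(\half\int_0^t\tr A\Big).
\end{equation}
By \eqref{RICCATI}, $\dot\sigma/\sigma=-\half\tr(BZ)$. Clearly $|v_t|=O(G_t)$.
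The derivatives of the cutoff are supported where $F_t^k$ is exponentially
small, so \eqref{HOR} gives
\begin{equation}\label{ALMOST}
\|\dbar v_t\|+\|v_t-\Pi v_t\|=O(e^{-ck}).
\end{equation}

\begin{prop}\label{RESIDUAL}
There are sections $r_t$, smooth in $t$, with $|r_t|=O(k^{-1/2}G_t)$ and
\[
\big\|(\pa_t-iK)\Pi v_t-\Pi r_t\big\|=O(e^{-ck}).
\]
\end{prop}

\begin{proof}
Let $v'=v_t-\Pi v_t$. By the definition of $K$,
\[
(\pa_t-iK)\Pi v_t=\Pi Dv_t-\Pi(\nabla_\xi-ikH)v' .
\]
By \eqref{IBP},
$\Pi\nabla_\xi v'=\Pi\nabla_{\xi^{0,1}}v_t-\Pi\big((\dv\xi^{1,0})v'\big)$. So
\eqref{ALMOST} shows that the last term of the display is $O(e^{-ck})$ in $L^2$.

Now let $Y=\half\sum_j(By)_j\,\pa/\pa w_j$ and
\[
r_t=Dv_t-\nabla_Yv_t-(\dv Y)v_t .
\]
Then $\Pi r_t=\Pi Dv_t$ by \eqref{IBP}. Since $Y$ vanishes at $z_t$, Lemma
\ref{PHASE} gives $DF_t-\nabla_YF_t=O_3\cdot F_t$. For the same reason,
\[
\dv Y=-\half\tr(BZ)+O_1=\dot\sigma/\sigma+O_1 .
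\]
Therefore $r_t=(O_1+kO_3)v_t$ on $B(z_t,2\delta)$, and $r_t=O(e^{-ck})$
elsewhere. Both are $O(k^{-1/2}G_t)$.
\end{proof}

\subsection{The coherent state}

For a section $s$ of $L^k$ put $\ev(s)=(k/2\pi)^{-m/2}s(z)/e_0(z)^k$. Let
$u_0\in H^0(M,L^k)$ be the section with $\la s,u_0\ra=\ev(s)$ for all
$s\in H^0(M,L^k)$. Expanding $u_0$ in the basis $s_{k,j}$, we find
\begin{equation}\label{SPECTRAL}
\int f\,d\mu_k^z=\kk^m\la f(K)u_0,u_0\ra
=\kk^m\int\hat f(t)\,\la U(t)u_0,u_0\ra\,dt .
\end{equation}

\begin{lem}\label{COHERENT}
We have $u_0=\Pi(v_0+\tilde r)$ with $|\tilde r|=O(k^{-1/2}G_0)$. Moreover
$\la v_t,u_0\ra=\ev(v_t)+O(e^{-ck})$.
\end{lem}

\begin{proof}
Use the coordinates $w=w_0$, and let $dV_0=\omega_0^m/m!$. Let $\tilde\chi(|w|)$
be a radial cutoff, equal to $1$ near $0$ and supported in a small coordinate
ball inside $B(z,\delta)$. Define
\[
\tilde v=N_k\kk^{m/2}\tilde\chi\,\frac{dV_0}{dV}\,e^{k(\varphi_0-|w|^2)}\,e_0^k,
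\qquad
N_k^{-1}=\kk^m\int\tilde\chi\,e^{-k|w|^2}dV_0 .
\]
Note that $N_k=1+O(e^{-ck})$. If $s=\psi e_0^k$ is holomorphic on $B(z,\delta)$,
the mean value property gives
\begin{equation}\label{MEAN}
\la s,\tilde v\ra=N_k\kk^{m/2}\int\psi\,\tilde\chi\,e^{-k|w|^2}dV_0=\ev(s).
\end{equation}
Hence $u_0=\Pi\tilde v$. Put $\tilde r=\tilde v-v_0$. Since $Z(0)=0$ and
$\sigma(0)=1$, near $z$ we have
\[
\frac{\tilde v}{N_kv_0}=(1+O_1)e^{kO_3}
=1+O\big((|w|+k|w|^3)e^{Ck|w|^3}\big).
\]
On a small ball the factor $e^{Ck|w|^3}$ is absorbed by the Gaussian decay of
$v_0$. Away from $z$ both sections are exponentially small. This proves the
bound on $\tilde r$.

By \eqref{ALMOST},
$\la v_t,u_0\ra=\la\Pi v_t,\tilde v\ra=\la v_t,\tilde v\ra+O(e^{-ck})$. If
$d(z_t,z)<\delta$, then $v_t$ is holomorphic on $B(z,\delta)$ and \eqref{MEAN}
applies. Otherwise $\ev(v_t)$ is $O(e^{-ck})$, and by \eqref{OVERLAP} so is
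$\la v_t,\tilde v\ra$.
\end{proof}

\section{Proof of Theorem \ref{SMOOTH}}\label{SMOOTHPF}

\subsection{The return amplitude}

The following estimate is the reason that no corrections to the beam are needed.

\begin{prop}\label{RETURN}
For $t\in I$,
\[
\la U(t)u_0,u_0\ra=\ev(v_t)+O\big(k^{-1}+k^{-1/2}e^{-ck\,d(z_t,z)^2}\big).
\]
\end{prop}

\begin{proof}
Let $u_t=U(t)u_0$. Integrate $\pa_s\big(U(t-s)\Pi v_s\big)$ from $0$ to $t$. By
Proposition \ref{RESIDUAL}, Lemma \ref{COHERENT} and \eqref{ALMOST},
\begin{equation}\label{DUHAMEL}
u_t-v_t=U(t)\Pi\tilde r-\int_0^tU(t-s)\Pi r_s\,ds+O_{L^2}(e^{-ck}).
\end{equation}
Since $U$ is unitary, $\|u_t-v_t\|=O(k^{-1/2})$ on $I$. Now pair \eqref{DUHAMEL}
with $u_0$ and move $U$ to the other side:
\[
\la u_t,u_0\ra-\la v_t,u_0\ra
=\la\tilde r,u_{-t}\ra-\int_0^t\la r_s,u_{s-t}\ra\,ds+O(e^{-ck}).
\]
The norms of $\tilde r$ and $r_s$ are $O(k^{-1/2})$, so replacing $u$ by $v$ on
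the right costs $O(k^{-1})$. By \eqref{OVERLAP}, the resulting pairings
$\la\tilde r,v_{-t}\ra$ and $\la r_s,v_{s-t}\ra$ are
$O(k^{-1/2}e^{-ck\,d(z_t,z)^2})$. Finally, Lemma \ref{COHERENT} evaluates
$\la v_t,u_0\ra$.
\end{proof}

\subsection{Integration in time}

Choose $I$ to contain the support of $\hat f$, with endpoints that are not
periods. The times $t\in I$ at which $z_t=z$ are the finitely many $nT\in I$, or
only $0$ in the non-periodic case. Since $\xi(z)\neq0$, the distance $d(z_t,z)$
is at least a constant times the distance from $t$ to this finite set. So the
error in Proposition \ref{RETURN} has integral $O(k^{-1})$ over $I$, and
$\ev(v_t)=O(e^{-ck})$ outside any fixed neighborhood of the return times.

Let $t=nT+\tau$ with $\tau$ small, and put $\kappa_n=\alpha^*P_n^{-1}\alpha$.
Since $Dg_z^{nT}$ fixes $\xi(z)$, Lemma \ref{LINEAR}(2) applies to $S(nT)$, and
$\Re\kappa_n>0$. At the fixed point $z$ we have $H=0$ and
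$dw_t(\xi)=\alpha+O(\tau)$. Differentiating $w_t(z_t)=0$ at $t=nT$ gives
$w_t(z)=-\tau\alpha+O(\tau^2)$, and so
\[
y=-\tau\big(\bar\alpha-Z(nT)\alpha\big)+O(\tau^2)\quad\text{at }z .
\]
By Lemma \ref{PHASE} and Lemma \ref{LINEAR}(2),
\[
\frac{\pa_tF_t}{F_t}(z)=\frac{DF_t-\nabla_\xi F_t}{F_t}(z)
=y\tp\alpha+O(\tau^2)=-\kappa_n\tau+O(\tau^2).
\]
Also $F_{nT}(z)=e_{nT}(z)=e^{-in\theta}e_0(z)$, because $e_t(z_t)$ is parallel.
Therefore
\[
\ev(v_{nT+\tau})=\sigma(nT+\tau)\,e^{-ink\theta}
\exp\big(-\half k\kappa_n\tau^2+kO(\tau^3)\big).
\]
It follows that, for small $\tau$,
\[
\hat f(t)\ev(v_t)=\hat f(nT)\sigma(nT)e^{-ink\theta}e^{-k\kappa_n\tau^2/2}
+O\big((|\tau|+k|\tau|^3)e^{-ck\tau^2}\big).
\]
The last term has integral $O(k^{-1})$. Summing over the returns, we obtain
\[
\int\hat f(t)\la U(t)u_0,u_0\ra\,dt
=\Big(\frac{2\pi}k\Big)^{1/2}\sum_n\hat f(nT)\,\sigma(nT)\,\kappa_n^{-1/2}
e^{-ink\theta}+O(k^{-1}).
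\]
Since $A$ is periodic, $\sigma(nT)\kappa_n^{-1/2}=\gcal_ne^{in\beta}$. Together
with \eqref{SPECTRAL}, this proves Theorem \ref{SMOOTH}. \qed

\section{Proof of Proposition \ref{DECAY}}\label{DECAYPF}

We express $\gcal_n$ through the Poincar\'e map, as is done in a different form
in \cite{CL}. After a constant unitary change of the $\ell_t$, we may assume
that $\alpha=(|\alpha|,0,\dots,0)$. Let $W=\{w_1=0\}$, and regard $S=S(T)$ as a
real symplectic map of $\C^m$. It fixes $\alpha$. It therefore preserves the
symplectic orthogonal $\R\alpha\oplus W$ of $\alpha$, and acts trivially on
$\C^m/(\R\alpha\oplus W)$. Let $S'$ be the symplectic map it induces on
$(\R\alpha\oplus W)/\R\alpha\cong W$.

The eigenvalues of $S$ are $1,1$ and those of $S'$. The latter come in
reciprocal pairs. As $z$ is unstable, $S'$ and its inverse thus have the same
spectral radius $\Lambda>1$.

The map $(S')^n$ is the restriction of $S^n$ to $W$, followed by orthogonal
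projection onto $W$. Its complex linear part $P_n'$ is therefore $P_n$ with the
first row and column deleted. By Cramer's rule,
$\det P_n\cdot\alpha^*P_n^{-1}\alpha=|\alpha|^2\det P_n'$. Applying Lemma
\ref{LINEAR}(1) to $(S')^n$, we get
\[
|\gcal_n|^{-2}=|\alpha|^2\,|\det P_n'|\ \ge\ \half|\alpha|^2\,\|(S')^n\|
\ \ge\ \half|\alpha|^2\Lambda^{|n|}.
\]
This is the required bound. \qed

\section{Proof of Theorem \ref{2TERM}}\label{2TERMPF}

\subsection{Band-limited approximation from both sides}

Let $\bcal$ be the algebra of real functions $f$ with
$\hat f\in C_c^\infty(\R)$. Fix $\phi\in\bcal$ with $\int\phi=1$. Since $\phi$
is analytic, its zeros are isolated, so $p=\phi^2*\phi^2\in\bcal$ is positive
everywhere.

\begin{lem}\label{SANDWICH}
For real $\psi\in C_c(\R)$ and $\epsilon>0$ there are $f_\pm\in\bcal$ with
\[
\psi-2\epsilon p\le f_-\le\psi\le f_+\le\psi+2\epsilon p .
\]
\end{lem}

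\begin{proof}
Convolving $\psi/p\in C_c(\R)$ with $\lambda\phi(\lambda\,\cdot)$, for $\lambda$
large, gives $f_0\in\bcal$ with $|f_0-\psi/p|\le\epsilon$ on $\R$. Take
$f_\pm=pf_0\pm\epsilon p$.
\end{proof}

\subsection{Sharp cutoffs}

Let $\tilde\mu_k=(k/2\pi)^{1/2-m}\mu_k^z$. By Proposition \ref{DECAY} in the
periodic case, and trivially otherwise, $|\qcal_k|\le C_0$ for all $k$. Theorem
\ref{SMOOTH} says that
\[
\int f\,d\tilde\mu_k=\int f\qcal_k\,ds+o(1),\qquad f\in\bcal .
\]
Let $\epsilon>0$. Apply Lemma \ref{SANDWICH} to continuous approximations of
$\mathbf 1_{[a,b]}$ from below and from above. This gives $f_\pm\in\bcal$ with
$f_-\le\mathbf 1_{[a,b]}\le f_+$ and $\int(f_+-f_-)\le\epsilon$. Since
$\tilde\mu_k$ is positive,
\[
\Big|\tilde\mu_k([a,b])-\int f_+\,d\tilde\mu_k\Big|
\le\int(f_+-f_-)\,d\tilde\mu_k\le C_0\epsilon+o(1).
\]
Also $|\int f_+\qcal_k-\int_a^b\qcal_k|\le C_0\epsilon$. As $\epsilon$ is
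arbitrary,
\begin{equation}\label{ADDITIVE}
\tilde\mu_k([a,b])=\int_a^b\qcal_k(s)\,ds+o(1).
\end{equation}

It remains to bound the integral from below, uniformly in $k$. This is clear if
$z$ is not periodic. Otherwise $\qcal_k(s)=q(Ts+k\theta)$, where $q$ is
$2\pi$-periodic, real analytic and independent of $k$, with mean
$\gcal_0/2\pi>0$. Let $k\to\infty$ in \eqref{ADDITIVE} along a sequence with
$e^{ik\theta}\to1$. We find that $\int_a^bq(Ts)\,ds\ge0$ for all $a<b$, so
$q\ge0$. The zeros of $q$ are isolated. Hence the continuous periodic function
$x\mapsto\int_a^bq(Ts+x)\,ds$ is positive, and so has a positive minimum. Thus
the error in \eqref{ADDITIVE} can be written as a factor $1+o(1)$. \qed

\section{Comparison with Zelditch--Zhou}\label{COMPARE}

Nothing in this section is used above. References to \cite{ZZ18} are to the
arXiv version. The quantities $\gcal_n$ and $\theta$ are those of \cite{ZZ18},
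with a definite choice of square roots.

\subsection{Normalization}

In the non-periodic case, \cite[Theorem 0.7]{ZZ18} has $\gcal_0(b-a)$ where we
have $\gcal_0(b-a)/2\pi$. This is only a matter of normalization. The factor
$1/2\pi$ is present in the periodic case of \cite{ZZ18}, and it is contained in
$\hat f(0)$ in the smoothed law \cite[Theorem 0.9]{ZZ18}.

\subsection{The phase $\beta$}

The density in \cite{ZZ18} is \eqref{Q} with $\beta$ omitted. Theorem
\ref{2TERM} shows that it is the correct density for the translated window
$[a,b]+\beta/T$. Phases that depend on the whole orbit also occur in the
smoothed formulas of \cite{BPU98,Io,CL}. The following example shows that
$\beta$ cannot be absorbed into the signs of the square roots, even under strong
hyperbolicity.

Let $M=\C\mathbb P^1\times\C\mathbb P^1$, with round metrics. On the first
factor let $H_1$ be the height function, whose flow is a rotation of period $T$,
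and let $\tau\in\R/T\Z$ be the longitude, normalized so that $\dot\tau=1$. On
the second factor let $\zeta$ be a holomorphic coordinate centered at a point
$o$, with $\omega=i\,d\zeta\wedge d\bar\zeta$ at $o$. Near the circle
$\gamma=\text{equator}\times\{o\}$ take $H=H_1+H_2(\tau,\zeta)$, where
$H_2(\tau,\cdot)$ is a smooth periodic family of real quadratic forms. Then
$\gamma$ is an orbit of period $T$. Use the frame carried by the rotation on the
first factor, and $d\zeta$ on the second. In this frame $S(t)=I\oplus S_2(t)$,
where $S_2$ is the linear flow of $H_2(t,\cdot)$.

Choose $H_2$ so that, during $[0,T]$, this flow performs in succession the three
motions
\begin{align*}
\zeta&\mapsto\zeta\cosh\lambda+\bar\zeta\sinh\lambda, &&0\le\lambda\le1,\\
\zeta&\mapsto\zeta\cosh\lambda+i\bar\zeta\sinh\lambda, &&0\le\lambda\le1,\\
\zeta&\mapsto e^{-i\lambda}\zeta, &&0\le\lambda\le\vartheta,
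\end{align*}
where $\vartheta=\arg(\cosh^21+i\sinh^21)\in(0,\pi/4)$. After the first two
motions, the complex linear part of $S_2$ is $\cosh^21+i\sinh^21$. After the
third it is real and greater than $1$. So $S_2(T)$ is Hermitian, with
determinant $1$ and trace greater than $2$, and $\gamma$ is strongly hyperbolic.
The block $A$ vanishes during the first two motions, so $\beta=-\vartheta/2$.

Here $\gcal_1$ is real and nonzero for any choice of square roots, while
$\gcal_1e^{i\beta}$ is not real. Along a sequence with $e^{ik\theta}\to1$, the
densities with and without $\beta$ therefore have different limits. By Theorem
\ref{2TERM}, the formula without $\beta$ fails for some interval $[a,b]$.

\subsection{Dimension one}

For $m=1$ strong hyperbolicity would mean $Dg^T_z=I$. Then
$\gcal_n=(\pm1)^n|\alpha|^{-1}$ and the series \eqref{Q} diverges, so the
restriction to $m\geq2$ in \cite[Proposition 4.4]{ZZ18} is needed. By Poisson
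summation, the series represents a sum $\nu_k$ of equal point masses on a
translate of $\frac{2\pi}T\Z$. Theorem \ref{SMOOTH} still applies, and
$\int p\,d\nu_k$ is bounded in $k$. Lemma \ref{SANDWICH} therefore gives
$\int\psi\,d\tilde\mu_k=\int\psi\,d\nu_k+o(1)$ for all $\psi\in C_c(\R)$. Hence
$\tilde\mu_k([a,b])=\nu_k([a,b])+o(1)$ along any sequence of $k$ for which the
point masses stay a fixed distance from $a$ and $b$.

\end{document}
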